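\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tangent sheaves and sums of squares]
{Int-amplified endomorphisms and positivity of tangent sheaves:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumura and Zhong proved that a normal compact K\"ahler variety with an
int-amplified endomorphism has weakly positively curved, and hence
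pseudo-effective, tangent sheaf. We give an elementary proof of this theorem
in full generality. The dual metric is an explicit finite sum of squares, and
its curvature is estimated by applying the Cauchy--Schwarz inequality to that
sum. The estimate involves only smooth functions on a manifold. The formula
also shows that the dual metric is continuous on the whole regular locus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Int-amplified endomorphisms and tangent sheaves}

A surjective endomorphism $f$ of a compact K\"ahler variety $X$ is
\textit{int-amplified} when $f^*[\omega]-[\omega]$ is a K\"ahler class for some
K\"ahler class $[\omega]$. Few varieties carry such a map. For projective
varieties, the restrictions have mostly been found through the equivariant
minimal model program (see \cite{Men20,Yos21}). One basic restriction is the
pseudo-effectivity of $-K_X$, obtained under various hypotheses in
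\cite[Theorem C]{BdFF12}, \cite[Theorem 1.5]{Men20} and
\cite[Theorem 1.3]{Zho21}.

Matsumura and Zhong recently discovered that the tangent sheaf itself is
positive, with no assumption on the singularities beyond normality.

\begin{theorem}[{\cite[Theorem 1.1]{MZ26}; cf.~Theorem \ref{t:refined}}]
\label{t:main}
If a normal compact K\"ahler variety $X$ has an int-amplified endomorphism,
then $T_X=\Omega_X^\vee$ is weakly positively curved and pseudo-effective
\textup{(}see Definition \ref{d:pos}\textup{)}.
\end{theorem}

This result is the starting point of their structure theory for such varieties
(see \cite[Theorem 1.2]{MZ26} and \cite{MZ26b}). The aim of this note is to
prove Theorem \ref{t:main}, together with its refinement
\cite[Theorem 3.1]{MZ26}, by a direct calculation.

\begin{remark}[Strategy of the proof]
Take finitely many local holomorphic vector fields $v_k$ generating $T_X$, with
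cut-off functions $\theta_k$. For a large iterate $F=f^s$ and a suitable smooth
weight $u$, we measure a cotangent vector $\xi$ at a general point $x$ by
\begin{equation}\label{eq:metric}
|\xi|^2\coloneqq\sum_{y\in F^{-1}(x)}\ \sum_k
\exp(u(y))\,\theta_k(y)^2\,\bigl|\xi\bigl(dF_y(v_k)\bigr)\bigr|^2 .
\end{equation}
The Levi form of the logarithm of a sum is at least a weighted average of the
Levi forms of the logarithms of its terms (Lemma \ref{l:sum}). In this average,
the loss caused by the cut-off functions is bounded independently of $F$ (Lemma
\ref{l:cutoff}), while the gain from the weight grows exponentially with $s$
(Lemma \ref{l:iterate}).
\end{remark}

\subsection{Relation to earlier work}

The only other proof of Theorem \ref{t:main} known to us is the original one
\cite[Section 3]{MZ26}. It passes from a metric on $T_X$ to a singular metric
on the reflexive pull-back $(f^s)^{[*]}T_X$ and then back to $T_X$. It relies on
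four results:
\begin{enumerate}
\item[(a)] the existence of a metric on $T_X|_{X_\reg}$ with curvature
uniformly bounded below \cite[Lemma 3.3]{Ou22}, proved by embedding into a
bundle over a product of local ambient spaces and using the second fundamental
form;
\item[(b)] the curvature property of singular metrics induced by generically
surjective morphisms of sheaves \cite[Lemma 2.4.3]{PT18};
\item[(c)] the extension of plurisubharmonic (psh) functions across the
singular locus of a normal space \cite{GR56};
\item[(d)] the trace theorem for psh functions on complex spaces
\cite[Proposition 1.13]{Dem85}.
\end{enumerate}
We use none of them. Both (a) and (d) concern a sum, over the charts and over
the fibre respectively. We treat the two sums in \eqref{eq:metric} as one, so
that a single inequality for scalar functions handles both. Results (b) and (c)
are needed to carry a metric across the critical points of $F$ and the singular
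points of $X$. In \eqref{eq:metric} there is nothing to carry: a vector field
is a derivation of $\mathcal O_X$, so each term is already defined and
continuous at those points. The one extension theorem left is the removability
of analytic sets for \textit{continuous} psh functions on a \textit{manifold}.

The idea of iterating $f$, twisting by a weight and summing over fibres is due
to Matsumura and Zhong. The sum with squared cut-off functions and its estimate
are adapted from Demailly's gluing technique \cite{Dem92}, in the form used for
ideal sheaves by Demailly and P\u{a}un \cite[Lemma 2.1]{DP04}. Ou's metric in
(a) also comes from a partition of unity, so unwinding \cite{MZ26} and
\cite{Ou22} would lead to a metric of the same shape as \eqref{eq:metric}. Our
contribution is the direct verification of its positivity, which dispenses with
the intermediate sheaves and metrics.

Section \ref{s:notation} fixes the definitions and records two standard facts
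about $f$. Section \ref{s:proof} contains the proof, followed by an example.

\section{Notation and preliminaries}\label{s:notation}

Throughout, $X$ is a normal irreducible compact K\"ahler space, and
$dd^c=\sqrt{-1}\partial\bar\partial$. Smooth functions and forms on $X$ are
locally restrictions of smooth ones under an embedding into $\mathbb C^N$. A
K\"ahler form is locally $dd^c\varphi$, where the \textit{potential} $\varphi$
is the restriction of a smooth strictly psh function. Inequalities between
forms are read on $X_\reg$. If $\omega$ is K\"ahler and $\gamma$ is a smooth
real $(1,1)$-form on $X$, then compactness gives $A>0$ with
\begin{equation}\label{eq:compact}
-A\omega\leq\gamma\leq A\omega .
\end{equation}
The tangent sheaf $T_X$ is the coherent sheaf of derivations of $\mathcal O_X$.

\subsection{Singular metrics and positivity}

We count the constant $-\infty$ as psh, and we use the following classical fact
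(see \cite{GR56} or \cite[Chapter I, \S5]{Dem}).
\begin{enumerate}
\item[(R)] \textit{Let $Z$ be a nowhere dense analytic subset of a complex
manifold $M$. A continuous function $M\to[-\infty,\infty)$ which is psh on
$M\setminus Z$ is psh on $M$.}
\end{enumerate}

A \textit{singular Hermitian metric} $h$ on a vector bundle $E$ over $X_\reg$
is a measurable family of Hermitian norms, with values in $[0,+\infty]$, that
are finite and positive definite almost everywhere
\cite[Definition 17.1]{HPS18}. Our metrics are specified through their duals.
Any continuous semi-positive Hermitian form on $E^\vee$ which is definite almost
everywhere is the dual $h^\vee$ of such a metric, namely of
$|v|_h=\sup\{|\xi(v)|:|\xi|\leq1\}$.

For a K\"ahler form $\omega$ and $\varepsilon>0$, the notation
$\sqrt{-1}\Theta_h\geq-\varepsilon\omega\otimes\id$ means that
\[
\log|e|^2_{h^\vee}+\varepsilon\varphi
\]
is psh whenever $e$ is a holomorphic section of $E^\vee$ and $\varphi$ is a
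potential of $\omega$ on an open subset of $X_\reg$. In \cite{MZ26} the
function $\log|e|_{h^\vee}+\varepsilon\varphi$ is used instead. It is then psh
as well, because $\varphi$ is.

\begin{definition}[{see \cite[Subsection 2.2]{MZ26}}]\label{d:pos}
Let $\omega_X$ be a K\"ahler form on $X$.
\begin{enumerate}
\item $T_X$ is \textit{weakly positively curved} if, for each $\varepsilon>0$,
the bundle $T_X|_{X_\reg}$ has a singular Hermitian metric $h$ with
$\sqrt{-1}\Theta_h\geq-\varepsilon\omega_X\otimes\id$.
\item $T_X$ is \textit{pseudo-effective} if, for each $m\geq1$, the bundle
$\Sym^mT_X|_{X_\reg}$ has a singular Hermitian metric $h$ with
$\sqrt{-1}\Theta_h\geq-\omega_X\otimes\id$.
\end{enumerate}
\end{definition}

\subsection{Int-amplified endomorphisms}

Let $f\colon X\to X$ be int-amplified. By definition, there are K\"ahler forms
$\omega,\omega'$ and a smooth real function $G$ with
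\begin{equation}\label{eq:int}
f^*\omega+dd^cG=\omega+\omega'.
\end{equation}
The class $f^*[\omega]$ is K\"ahler and is trivial on the fibres of $f$, so $f$
is finite.

\begin{lemma}\label{l:iterate}
There are $r>1$ and smooth real functions $G_s$ on $X$ such that
$(f^s)^*\omega+dd^cG_s\geq r^s\omega$ for all $s\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:compact}, $\omega+\omega'\geq r\omega$ for some $r>1$. Put $G_0=0$
and $G_{s+1}=G_s\circ f+r^sG$. Pulling back the inequality for $s$ gives
\[
(f^{s+1})^*\omega+dd^cG_{s+1}\geq r^s(f^*\omega+dd^cG)\geq r^{s+1}\omega
\]
on the dense set $X_\reg\cap f^{-1}(X_\reg)$, and hence on $X_\reg$.
\end{proof}

Let $F$ be an iterate of $f$. Its \textit{branch locus} $\Br(F)$ is the image
of the set of points where $F$ is not a local isomorphism. It is a nowhere dense
analytic subset, and $F$ is a finite unramified covering of manifolds over
$X_\reg\setminus\Br(F)$.

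\begin{lemma}\label{l:continuous}
Let $V\subseteq X_\reg$ be open and let $a$ be a continuous function on
$F^{-1}(V)$. Then $x\mapsto\sum_{y\in F^{-1}(x)}a(y)$ extends continuously from
$V\setminus\Br(F)$ to $V$.
\end{lemma}

\begin{proof}
Let $x_0\in V$ have preimages $y_1,\dots,y_l$. Since $F$ is proper, the
preimage of a small ball $V'$ around $x_0$ is a disjoint union of open sets
$W_j\ni y_j$, and the preimages of $x$ in $W_j$ tend to $y_j$ as $x\to x_0$.
Their number $m_j$ is constant on the connected set $V'\setminus\Br(F)$. Thus
the sum tends to $\sum_jm_ja(y_j)$.
\end{proof}

\section{Positivity via sums of squares: Proof of Theorem \ref{t:main}}
\label{s:proof}

We prove the following more precise form of Theorem \ref{t:main}.

\begin{theorem}\label{t:refined}
Let $f$ be an int-amplified endomorphism of a normal compact K\"ahler variety
$X$, and let $\omega_X$ be any K\"ahler form. For each $\varepsilon>0$, there
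are an integer $s\geq1$ and a singular Hermitian metric $h_\varepsilon$ on
$T_X|_{X_\reg}$ such that
\begin{enumerate}
\item $h_\varepsilon$ is a smooth Hermitian metric on
$X_\varepsilon\coloneqq X_\reg\setminus\Br(f^s)$;
\item $h_\varepsilon^\vee$ is finite and continuous on $X_\reg$;
\item $\sqrt{-1}\Theta_{h_\varepsilon}\geq-\varepsilon\omega_X\otimes\id$.
\end{enumerate}
Furthermore, $T_X$ is pseudo-effective. When $X$ is smooth, the non-nef locus
of $\mathcal O_{\mathbb P(T_X)}(1)$ lies over $\bigcup_s\Br(f^s)$.
\end{theorem}

This is \cite[Theorem 3.1]{MZ26} with (2) added, the non-smooth locus of $f^s$
being regarded as a subset of the target. The proof uses two lemmas, neither of
which involves $f$.

\begin{lemma}\label{l:sum}
Let $a_1,\dots,a_N\geq0$ be smooth functions on a complex manifold. Assume that
at every point
\[
\sum_{j\,:\,a_j>0}a_j\,dd^c\log a_j\geq0 .
\]
Then $\log(a_1+\dots+a_N)$ is psh.
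\end{lemma}

\begin{proof}
Put $a=\sum_ja_j$. The sub-mean value inequality for $\log a$ is trivial at the
zeros of $a$. So take a point where $a>0$, and restrict to a disc through it
with coordinate $t$. If $a_j$ vanishes at this point, then it has a minimum
there, so $(a_j)_t=0$ and $(a_j)_{t\bar t}\geq0$. Let $\sum'$ denote the sum
over the remaining indices. The Cauchy--Schwarz inequality gives
$|a_t|^2\leq a\sum'|(a_j)_t|^2/a_j$. Therefore
\begin{align*}
a\,(\log a)_{t\bar t}=a_{t\bar t}-\frac{|a_t|^2}{a}
&\geq{\sum}'\Bigl((a_j)_{t\bar t}-\frac{|(a_j)_t|^2}{a_j}\Bigr)\\
&={\sum}'a_j\,(\log a_j)_{t\bar t}\geq0.\qedhere
\end{align*}
\end{proof}

By coherence, each point of $X$ has a neighbourhood on which finitely many
sections generate $T_X$. Choose a smooth real function $\theta$ with compact
support in this neighbourhood and nonzero at the point. Finitely many of the
sets $\{\theta\neq0\}$ cover $X$. Pairing each generator with its cut-off
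function, we obtain finitely many vector fields $v_k\in H^0(U_k,T_X)$ and
smooth real functions $\theta_k$ with compact support in $U_k$ such that
\begin{equation}\label{eq:generate}
\text{for each $p\in X$, the $v_k$ with $\theta_k(p)\neq0$ generate the stalk
$T_{X,p}$.}
\end{equation}
A term containing the factor $\theta_k$ is understood to be zero outside $U_k$.

\begin{lemma}\label{l:cutoff}
Let $\omega$ be a K\"ahler form. There is a constant $C$ such that, at every
$y\in X_\reg$ and for every cotangent vector $\eta$ at $y$,
\[
\sum_{k\,:\,\theta_k(y)\neq0}
\theta_k^2\,|\eta(v_k)|^2\,\bigl(dd^c\log\theta_k^2+C\omega\bigr)\geq0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:compact}, there is $A>0$ such that, wherever $\theta_k\neq0$,
\[
\theta_k^2\,dd^c\log\theta_k^2
=2\theta_k\,dd^c\theta_k-2\sqrt{-1}\,\partial\theta_k\wedge\bar\partial\theta_k
\geq-A\omega .
\]
Hence we can take $C=AB$, once we find $B$, independent of $y$ and $\eta$, with
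\[
\sum_{l\,:\,\theta_l(y)\neq0}|\eta(v_l)|^2
\leq B\sum_k\theta_k(y)^2\,|\eta(v_k)|^2 .
\]
By compactness, it suffices to find $B$ for $y$ near a given, possibly
singular, point $p\in X$. Near $p$, only indices $l$ with $p\in\supp\theta_l$
occur on the left. By \eqref{eq:generate}, each such $v_l$ is a linear
combination of the $\theta_kv_k$ with coefficients bounded near $p$. This gives
$B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:refined}]
Let $\omega$ be as in \eqref{eq:int}. Since $\omega$ is bounded by a multiple
of $\omega_X$ and $\varepsilon$ is arbitrary, it suffices to prove (1)--(3) for
$\omega_X=\omega$. Take $r$, $G_s$ and $C$ from Lemmas \ref{l:iterate} and
\ref{l:cutoff}, and fix $s\geq1$ with $\varepsilon r^s\geq C$. Put $F=f^s$ and
$u=\varepsilon G_s$, and define $h_\varepsilon^\vee$ on $X_\varepsilon$ by
\eqref{eq:metric}. This Hermitian form is smooth because $F$ is a covering over
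$X_\varepsilon$. It is positive definite by \eqref{eq:generate}, because each
$dF_y$ is an isomorphism. This proves (1).

Let $e=\sum_ie_i\,dz_i$ be a holomorphic $1$-form and $\varphi$ a potential of
$\omega$ on a coordinate ball $V\subseteq X_\reg$. Set
\[
g_k\coloneqq\sum_i(e_i\circ F)\,v_k(z_i\circ F),\qquad
\psi\coloneqq\varepsilon(G_s+\varphi\circ F).
\]
As $v_k$ is a derivation, $g_k$ is holomorphic on all of $U_k\cap F^{-1}(V)$.
At regular points it equals $(F^*e)(v_k)$. Thus
$a_k\coloneqq\exp(\psi)\,\theta_k^2\,|g_k|^2$ is smooth on all of $F^{-1}(V)$,
and \eqref{eq:metric} reads
\begin{equation}\label{eq:double}
\exp(\varepsilon\varphi(x))\,|e(x)|^2=\sum_{y\in F^{-1}(x)}\sum_ka_k(y)
\qquad(x\in V\cap X_\varepsilon).
\end{equation}
By Lemma \ref{l:continuous}, $|e|^2$ extends continuously to $V$. By
polarization, so do the coefficients $\langle dz_i,dz_j\rangle$. Hence
$h_\varepsilon^\vee$ extends to a continuous semi-positive Hermitian form on
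$\Omega_X|_{X_\reg}$. This defines $h_\varepsilon$ on $X_\reg$ and proves (2).

By Lemma \ref{l:iterate}, $dd^c\psi\geq\varepsilon r^s\omega\geq C\omega$.
Moreover, $\log|g_k|^2$ is pluriharmonic where $g_k\neq0$. So at every point
of $F^{-1}(V\cap X_\varepsilon)$, Lemma \ref{l:cutoff} with $\eta=F^*e$ gives
\[
\sum_{k\,:\,a_k>0}a_k\,dd^c\log a_k
=\exp(\psi)\sum_{k\,:\,\theta_k\neq0}\theta_k^2\,|g_k|^2
\bigl(dd^c\log\theta_k^2+dd^c\psi\bigr)\geq0 .
\]
Pull this back by the local inverse branches $\sigma_j$ of $F$ and sum over
$j$. The result is the hypothesis of Lemma \ref{l:sum} for the functions
$a_k\circ\sigma_j$, whose sum is \eqref{eq:double}. Therefore
$\log|e|^2+\varepsilon\varphi$ is psh on $V\cap X_\varepsilon$, and hence on
$V$ by (2) and (R). This proves (3), so $T_X$ is weakly positively curved.

For the last two assertions, let $\omega_X$ be arbitrary again, with local
potential $\varphi_X$. On $X_\varepsilon$, (3) says that the smooth metric
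$\exp(\varepsilon\varphi_X)h_\varepsilon^\vee$ is Griffiths semi-negative. For
smooth metrics, this property passes to tensor powers, pull-backs and
subbundles.

Given $m\geq1$, take $\varepsilon=1/m$ and restrict
$(h_\varepsilon^\vee)^{\otimes m}$ to the subbundle
$(\Sym^mT_X)^\vee\subseteq\Omega_X^{\otimes m}$ over $X_\reg$. The dual metric
has curvature at least $-\omega_X\otimes\id$ on $X_\varepsilon$, and hence on
$X_\reg$ by (2) and (R). Thus $T_X$ is pseudo-effective.

Finally, let $X$ be smooth and let $\pi\colon\mathbb P(T_X)\to X$ be the
projection. Restrict $\pi^*h_\varepsilon^\vee$ to
$\mathcal O(-1)\subseteq\pi^*\Omega_X$. In the same way, we get a singular
metric on $\mathcal O(1)$ which is smooth over $X_\varepsilon$ and has
curvature current at least $-\varepsilon\pi^*\omega_X$. If
$\pi(q)\notin\bigcup_s\Br(f^s)$, then these currents have Lelong number zero
at $q$ for every $\varepsilon$. So the minimal multiplicity of
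$c_1(\mathcal O(1))$ at $q$ vanishes, which means that $q$ is outside the
non-nef locus (see \cite[Section 3]{Bou04}).
\end{proof}

We close with an example showing that the continuous form in Theorem
\ref{t:refined}~(2) cannot in general be made positive definite everywhere.

\begin{example}
Let $X$ be the blow-up of $\mathbb P^2$ at $[1:0:0]$, with exceptional curve
$E$. Squaring the coordinates induces an endomorphism $f$ of $X$. It acts on
$H^{1,1}(X)$ as multiplication by $2$, so it is int-amplified. The conormal
bundle $N_E^\vee\subseteq\Omega_X|_E$ has degree $1$. Suppose that a metric
satisfies (2) and (3), and that its dual is not identically zero on $N_E^\vee$.
Restricting (3) to $E$ and integrating gives
$2\pi\leq\varepsilon\int_E\omega_X$. For small $\varepsilon$, the dual metric
must therefore vanish on $N_E^\vee$. The form \eqref{eq:metric} does so, since
$F^{-1}(E)=E$ and $F$ is ramified along $E$.
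\end{example}

\end{document}
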